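# Background independence without power counting: Yang–Mills theory and perturbative gravity in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taslimi Tehrani and Zahn proved that the observable algebras of four-dimensional pure Yang–Mills theory carry a flat connection over the space of classical solutions. Their proof needs power-counting renormalizability. We remove this restriction. In every dimension $D\ge3$, Yang–Mills theory and perturbative Einstein gravity, with arbitrary gauge-invariant parity-even higher-derivative corrections, are background independent to all orders. Moreover, classical gauge-invariant local observables have locally covariant quantizations that are flat sections.

## 1. Previous results and what is new

In [1], a perturbative gauge theory is called *background independent* if its BRST cohomology algebras carry a flat connection that is a derivation, respects localization, and has the correct classical limit. The main theorem of [1] establishes this for pure Yang–Mills theory with semisimple group in $D=4$. The proof uses power counting and perturbative agreement [8], the latter obtained for $D\le4$ following [2]. Three problems remain open there:

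1. Is perturbative gravity background independent? Infinitely many candidate obstructions are exhibited.
2. Is non-renormalizable Yang–Mills theory, for example in $D>4$, background independent?
3. Does a gauge-invariant, background independent classical field have a locally covariant quantum version with both properties? This is open even in $D=4$.

The closest other results known to me are the following (the literature is cited from memory).

- Zahn [3] later used perturbative agreement to reduce the gauge anomaly to one loop, for renormalizable Yang–Mills theories with matter.
- Fröb [4] constructed gauge-invariant quantum fields and their contact terms on a fixed background.
- Barvinsky et al. [5] and Anselmi [6] determined the structure of background-field counterterms in anomaly-free, possibly non-renormalizable theories. They work with the functional integral and do not construct connections on Lorentzian observable algebras.
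- Brunetti, Fredenhagen and Rejzner [12] treat a different criterion for gravity, triviality of the relative Cauchy evolution. As explained in [1], it does not identify observables on different backgrounds.

I know of no previous solution of problems 1–3. **Theorem 1 answers all three affirmatively.** It assumes neither perturbative agreement nor the absence of gauge anomalies.

The method is to combine the gauge anomaly and the failure of perturbative agreement into one anomaly. This anomaly obeys a stronger consistency condition than the one used in [1]. We show that the corresponding cohomology vanishes at every mass dimension.

Several ingredients are borrowed. Giving the background an odd partner goes back to Kluberg-Stern and Zuber [13], and the resulting contractible pair is used in [5]. Master equations over a space of backgrounds appear in [19]. The curvature two-form in Section 4 is that of [8, 2]. Section 3 uses an observation of Bardeen and Zumino [14], an argument of Henneaux [15], and methods of Gelfand–Fuks and Anderson [17].

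## 2. Setting and theorem

### 2.1 The models

Let $D\ge3$. A background $\bar b=(\bar g,\bar{\mathcal A})$ consists of a globally hyperbolic metric and a connection with connected semisimple structure group $G$. For now it need not solve any equation. There are two models.

- **YM.** The fluctuation is $\phi=A$ and the metric is external. The action is $S_{\rm cl}=-\frac14\int F^2$, and the gauge condition is $\mathcal G=\bar\nabla^\mu A_\mu$.
- **GR.** The group $G$ is trivial and $\phi=h$. The action is $S_{\rm cl}=\int(R-2\Lambda)$, and $\mathcal G_\nu=\bar\nabla^\mu h_{\mu\nu}-\frac12\bar\nabla_\nu h^\mu{}_\mu$.

Write $b=\bar b+\phi$ for the total field and $\mathcal E(b)$ for the Euler–Lagrange expression of $S_{\rm cl}$. The fields $\Phi=(\phi,C,\bar C,B)$ have ghost numbers $0,1,-1,0$. Their antifields $\Phi^\ddagger$ are densities. With the antibracket conventions of [1], set
$$S_{\rm BV}=S_{\rm cl}[b]-\int (s\Phi)\Phi^\ddagger,\qquad s=(S_{\rm BV},\cdot),\qquad (S_{\rm BV},S_{\rm BV})=0 .$$
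Here $s\phi$ is the gauge transformation of $b$ with parameter $C$, $sC$ is the usual multiple $\mp\frac12[C,C]$ of the bracket, $s\bar C=B$, and $sB=0$.

Let $\delta$ be the exterior derivative on the space of backgrounds at fixed $\Phi,\Phi^\ddagger$, and put $\beta=\delta\bar b$. The *degree* is ghost number plus form degree, and it determines all signs. A superscript $(r)$ denotes the part of form degree $r$. A *c-number* is independent of $\Phi$ and $\Phi^\ddagger$.

In YM we set $\delta\bar g=0$, except in Proposition 4 and Section 4, where the metric is varied too.

### 2.2 Natural functionals

Put $H=O(1,D-1)\times G$. In normal coordinates and radial gauge, the Taylor series of a background satisfies
$$\bar g_{\mu\nu}x^\nu=\eta_{\mu\nu}x^\nu,\qquad \bar{\mathcal A}_\mu x^\mu=0 .$$
Such series form an $H$-module $\mathcal N$, with the flat background as origin. Polynomials on $\mathcal N$ are the polynomials in the curvatures and their covariant derivatives.

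A tensor or tensor density is *natural* if it is an $H$-equivariant polynomial in $\mathcal N$, $\Lambda$, and the symmetrized covariant derivatives of $\Phi,\Phi^\ddagger,\beta$. Coefficients are complex.

A *classical observable* $O_f$ is a finite sum of terms
$$\int f\cdot\mathcal O[b]\,{\rm vol}\quad\text{(YM)},\qquad\qquad \int f(X[g])\,\mathcal O[g]\,{\rm vol}_g\quad\text{(GR)}.$$
In YM, $\mathcal O$ is a gauge-invariant natural tensor built from $b$, and $f$ is a test tensor. In GR, $\mathcal O$ and $X=(X^1,\dots,X^N)$ are natural scalars built from $g=\bar g+h$, and $f$ is a smooth function on $\mathbb R^N$. These are relational observables as in [1, 12].

The sources $f$ do not depend on the background. When they are present, natural expressions may also contain the *source variables* $\bar\nabla_{(\alpha)}f$ in YM, or $(\partial_\alpha f)(X[\bar g])$ in GR.

Replacing scalar sources by formal constants $z_i$ gives an *additional interaction* $I=\sum_i z_i\int\mathcal O_i[b]\,{\rm vol}$. There is no restriction on the dimensions of the $\mathcal O_i$.

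Define a grading by counting factors:
$${\rm Deg}=\#\Phi+2\,(\#\Phi^\ddagger+\#\beta+\#\hbar+\#z+\#f).$$
Let ${\rm Loc}^k$ be the space of formal series in Deg of natural densities of degree $k$, modulo divergences of natural currents.

For $k\neq0$, every term contains a factor $\Phi$, $\Phi^\ddagger$ or $\beta$. By Euler's identity and integration by parts, an element of ${\rm Loc}^k$ then vanishes exactly when its integral vanishes for all compactly supported $\Phi,\Phi^\ddagger,\beta$.

### 2.3 The extended classical action

Put $\Gamma=\int\beta\,\phi^\ddagger$ and
$$\mathcal D=\delta+(\Gamma,\cdot)=\delta-\int\beta\,\frac{\delta}{\delta\phi}.$$
Then $\mathcal Db=0$, so $\mathcal DS_{\rm BV}=0$. Define
$$\Psi=\int\bar C\,(\mathcal G+\tfrac12B),\qquad \mathsf U=e^{(\cdot,\Psi)},\qquad \hat S=\mathsf U(S_{\rm BV}+\Gamma)+\delta\Psi .$$
Since $\Psi$ contains no antifields, $\mathsf U\delta\mathsf U^{-1}=\delta+(\delta\Psi,\cdot)$. Hence
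$$\delta\hat S+\tfrac12(\hat S,\hat S)=0,\qquad \hat s:=\delta+(\hat S,\cdot)=\mathsf U(s+\mathcal D)\mathsf U^{-1}.\tag{1}$$
Here $\hat S^{(0)}$ is the gauge-fixed action, and $\hat{\mathcal D}=\mathsf U\mathcal D\mathsf U^{-1}$ is the classical connection of [1].

Let $S_0=\frac12\langle\Phi,P\Phi\rangle$ be the part of $\hat S^{(0)}$ that is quadratic in fields and free of antifields. After shifting $B$ by $\mathcal G$, the operator $P$ is the direct sum of a normally hyperbolic operator and an invertible algebraic one. This holds on every background. Thus $P$ has retarded and advanced inverses $\Delta^r,\Delta^a$. Put
$$\kappa=(S_0,\cdot),\qquad j=\delta S_0 .$$

### 2.4 Standard quantum input

We use the locally covariant renormalization theory of Hollands and Wald [7, 8], in the version for fields in vector bundles [9, 10, 2]. This is also the framework of [1], for both models. We take from it the following four items without reproving them.

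Below, $\partial_v$ is the derivative in the direction of a configuration $v$. A *linear field* is $L=\langle u,\Phi\rangle$, with $u$ compactly supported. Auxiliary Grassmann parameters are used to make arguments even.

**(W) The free algebra.** Polynomial microcausal functionals form an algebra $\mathbf W$ under the product $\star$ defined by a Hadamard bisolution. Antifields are not contracted, $\kappa$ is a derivation, and
$$[X,L]_\star=i\hbar\,\partial_{(\Delta^r-\Delta^a)u}X .$$
The product is sequentially continuous, and the algebra generated by linear fields and antifields is sequentially dense. We adjoin $\hbar^{-1}$ and allow series in Deg that are bounded below. The on-shell ideal consists of the functionals vanishing on solutions of $P\Phi=0$.

**(T) Time-ordered products.** There are graded symmetric maps $T_n$ from compactly supported local functionals to $\mathbf W$, with $T_1$ injective. They satisfy the regularity and scaling axioms of [7]. They are covariant under causal embeddings, including gauge transformations and reversals of spatial orientation. They preserve the degree, $\#\Phi^\ddagger$ and $\#\Phi+2\#\hbar$. They commute with all $\partial_v$ (*field independence*), and c-numbers factor out.

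Write $e_F=e_\otimes^{iF/\hbar}$ and $\mathcal S(F)=T(e_F)$. Then
$$\mathcal S(F+Z+F')=\mathcal S(F+Z)\star\mathcal S(Z)^{-1}\star\mathcal S(Z+F')\quad\text{if $F$ is later than $F'$},\tag{2}$$
$$T(L\otimes\cdots)=\mathsf M_L\,T(\cdots),\qquad \mathsf M_L=L\star{}+i\hbar\,\partial_{\Delta^ru}.\tag{3}$$
"Later" means that ${\rm supp}\,F$ does not meet the causal past of ${\rm supp}\,F'$. A choice of such $T_n$ is a *scheme*.

**(R) Retarded variation.** A *family* is a smooth finite-parameter family of backgrounds that is constant outside a compact set. Represent $\mathbf W$ using bisolutions that agree at early times. On smooth $\mathbf W$-valued forms, the retarded variation is the odd derivation
$$\delta^r=\delta-\partial_{\Delta^r(\delta P)\Phi}.$$
It differentiates at fixed $\Phi^\ddagger$, fixed $P\Phi$ and fixed early-time data of $\Phi$. Consequently it preserves the on-shell ideal, and
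$$\mathbf d:=\kappa+\delta^r\quad\text{satisfies}\quad\mathbf d^2=0 .$$
The advanced variation $\delta^a$ is defined in the same way.

**(L) Locality of defects.** Let $N_n$ be a graded symmetric $n$-linear map on local functionals, built from $T,\star,\kappa,\delta^r,j$ and natural local operations, and at most linear in $\beta$. Suppose it is field independent and its kernel is supported on the total diagonal, including the point at which $\beta$ is evaluated. Then $N_n=T_1\circ\mathsf A_n$ for a field-independent natural local operation $\mathsf A_n$.

A *natural local operation* sends smeared field monomials $\int t_i\cdot m_i$ to the integral of a natural density that is linear in the jet of each $t_i$.

Item (L) is the Hollands–Wald uniqueness argument. Field independence gives a Wick expansion. Its coefficients are supported on the diagonal, and covariance, regularity and scaling make them derivatives of delta functions times curvature polynomials. See [7] for $T$, [9, 11] for expressions containing $\kappa$, and [8, §6.2] and [2] for those containing $\delta^r$.

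### 2.5 The theorem

As in [1], let $M=\mathbb R\times\Sigma$ with $\Sigma$ compact, and let $\mathcal R$ be a bounded open time slab. A family is *admissible* if the time slices are spacelike Cauchy surfaces and $\mathcal E(\bar b)=0$ on a fixed neighbourhood $\mathcal U$ of $\overline{\mathcal R}$. Working with families means that the solution space need not be a manifold.

For an interaction $V=\int\mathscr L$, put $U=\int\lambda\mathscr L^{(0)}$, where $\lambda\in C_c^\infty(\mathcal U)$ equals $1$ near $\overline{\mathcal R}$. The density $\mathscr L$ is specified in Section 6. Define
$$T_U(\cdots)=\mathcal S(U)^{-1}\star T(\cdots\otimes e_U),\qquad \mathcal S_U(F)=T_U(e_F).$$
Let $\mathbf W^{\rm int}$ be the Deg-complete algebra generated, over $\hbar^{\pm1}$ and the forms on parameter space, by the Taylor coefficients of $\mathcal S_U(F)$ with ${\rm supp}\,F\subset\mathcal R$.

**Theorem 1.** *Consider YM or GR in any dimension $D\ge3$, with any additional interaction $I$ and any scheme. There is a natural interaction*
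$$V=\hat S-S_0+I+O(\hbar)$$
*such that the following hold on every admissible family.*

**(a)** *There is an odd derivation $\mathbb D=\mathbb D_0+\mathbb D_1+\cdots$ of $\mathbf W^{\rm int}$, where $\mathbb D_r$ raises form degree by $r$, with $\mathbb D^2=0$. It equals $\delta$ on c-numbers and preserves the on-shell ideal. Its first component is the interacting BRST differential: for $F$ of form degree zero,*
$$\mathbb D_0\mathcal S_U(F)=\tfrac i\hbar T_U(\mathsf m(F)\otimes e_F),\qquad \mathsf m(F)=(\hat S^{(0)}+I,F)+\tfrac12(F,F)+O(\hbar),$$
*with $\mathsf m$ local. On shell, $\mathbb D_0$ is the commutator with a charge.*

**(b)** *The component $\mathbb D_1$ induces a flat connection $\mathfrak D$, acting by derivations, on the BRST cohomology $H^0(\mathbb D_0)$, both off shell and on shell. If $\mathsf m(F)=0$, then*
$$\mathfrak D[\mathcal S_U(F)]=\tfrac i\hbar\big[T_U(\{\hat{\mathcal D}F+O(\hbar)\}\otimes e_F)\big].$$
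*It preserves the subalgebra generated by such classes with $F$ supported in any given region.*

**(c)** *Every classical observable $O_f$ has a natural extension $O'_f=O_f+O(\hbar)$, a formal series in $f$ without constant term, such that*
$$\mathbb D_0\mathcal S_U(O'_f)=0,\qquad \mathfrak D[\mathcal S_U(O'_f)]=0$$
*whenever the source variables are supported in a fixed compact subset of $\mathcal R$. Thus the quantum observable and all its time-ordered products are gauge invariant and background independent.*

There are two bookkeeping differences from [1]. We write finite renormalizations as counterterms in $V$, keeping $T$ fixed. We also count terms bilinear in a field and an antifield as interactions. The latter makes the Ward identity available on off-shell backgrounds, which the proof needs.

## 3. Two vanishing theorems

### 3.1 The extended BRST cohomology

Give $\phi^\ddagger$ and $C^\ddagger$ antifield numbers $1$ and $2$. On the variables $b,C,\phi^\ddagger,C^\ddagger$ we have $s=\partial+\gamma$. The Chevalley–Eilenberg differential $\gamma$ of the gauge algebra preserves antifield number. The Koszul–Tate differential $\partial$ lowers it: $\partial\phi^\ddagger=\mathcal E(b)$, and $\partial C^\ddagger$ is a nonzero multiple of the covariant divergence of $\phi^\ddagger$.

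Let $\mathcal P$ be the polynomial algebra on the normal Taylor coefficients of $b$, on $\Lambda$, on the source variables, and on the symmetrized $b$-covariant derivatives of $C,\phi^\ddagger,C^\ddagger$.

**Lemma 2.** *The complex $(\mathcal P,\partial)$ has no homology in positive antifield number. An $H$-equivariant tensor with $\partial$-exact components has an $H$-equivariant primitive.*

*Proof.* The ghost and source variables are spectators, so we omit them. Give derivatives weight $1$, and curvatures and $\Lambda$ weight $2$. Give the antifields the positive weights that make $\partial$ homogeneous. Each weight space is finite-dimensional.

Filter by the number of factors, counting $\Lambda$ twice. The leading part of $\partial$ is linear in the generators and is the Koszul–Tate differential of the theory linearized about the flat background. By the Künneth formula, it suffices to show that the complex of generators is exact in antifield numbers $2$ and $1$.

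Represent derivatives by a covector $p$. Generators of antifield number $2$ correspond to polynomial gauge parameters $\xi(p)$. Those of antifield number $1$ correspond to polynomial fluctuations $u(p)$. Up to a constant, the first map is
$$\xi\mapsto p_\mu\xi\quad\text{(YM)},\qquad \xi\mapsto p_\mu\xi_\nu+p_\nu\xi_\mu\quad\text{(GR)},$$
which is injective.

The second map pairs $u$ with the linearized field equation and restricts to $\mathcal N$. The restriction loses nothing, because that equation is gauge invariant and every jet can be put in normal gauge. So $u$ lies in the kernel exactly when it solves the linearized equation in momentum space. This gives
$$p^2u_\mu=p_\mu w\quad\text{(YM)},\qquad p^2u_{\mu\nu}=p_\mu w_\nu+p_\nu w_\mu\quad\text{(GR)}$$
with polynomial $w$. In GR we used $D\ne2$ to pass from the Einstein tensor to the Ricci tensor.

Take $\mu=\nu$ in the second equation. Since $p^2$ is coprime to each $p_\mu$, it divides $w$ in both cases. Hence $u$ is in the image of the first map.

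The last assertion follows from complete reducibility of finite-dimensional $H$-modules. ∎

**Proposition 3.** *$H^1({\rm Loc},\hat s)=0$. Primitives can be chosen with the same degree in the sources.*

*Proof.* By (1), we may replace $\hat s$ by $s+\mathcal D$. Every step below preserves the degree in the sources.

*Step 1: removing the background split.* Replace the variables $(\bar b,\phi,\beta)$ by
$$b=\bar b+\phi,\qquad \phi,\qquad \psi=s\phi-\beta .$$
By Taylor expansion in $\phi$, this substitution and its inverse both preserve formal series of natural densities.

Now $s+\mathcal D$ maps $\phi\mapsto\psi\mapsto0$, $\bar C\mapsto B\mapsto0$ and $B^\ddagger\mapsto\pm\bar C^\ddagger\mapsto0$. On $b,C,\phi^\ddagger,C^\ddagger$ it acts as $s$, and the result involves only these four variables.

Let $\iota$ be the odd derivation that reverses the first arrow in each of the three pairs and kills the other variables. It preserves naturality and divergences. The anticommutator of $\iota$ with $s+\mathcal D$ counts the six paired variables. Every cocycle is therefore cohomologous to a natural $s$-cocycle $X$ depending only on $b,C,\phi^\ddagger,C^\ddagger$ and the sources.

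Expand $X=X_0+X_1+\cdots$ by antifield number. Then $X_k$ contains $k+1$ ghosts.

*Step 2: removing $X_0$.* Write $X_0=\int C\cdot\alpha$ with $\alpha$ natural, and put $\alpha(\xi)=\int\xi\cdot\alpha$. Naturality says that a gauge parameter $\xi$ acts by $\xi\,\alpha(\eta)=\alpha([\xi,\eta])$. The Chevalley–Eilenberg coboundary is thus
$$\xi\,\alpha(\eta)-\eta\,\alpha(\xi)-\alpha([\xi,\eta])=\alpha([\xi,\eta]).$$
In other words, $\gamma X_0=\pm\frac12\int[C,C]\cdot\alpha$.

Take the Euler–Lagrange derivative of $\gamma X_0+\partial X_1=0$ with respect to $C$. It follows that ${\rm ad}^*_C\alpha$ is $\partial$-exact in $\mathcal P$. So is the coefficient of each jet of $C$ in this expression.

- In YM, these coefficients are the values of $\alpha$ on $[\mathfrak g,\mathfrak g]=\mathfrak g$.
- In GR, ${\rm ad}^*_C\alpha$ is, up to sign, $C^\nu\nabla_\nu\alpha_\mu+\alpha_\nu\nabla_\mu C^\nu+\alpha_\mu\nabla_\nu C^\nu$. The coefficient of $\nabla_\rho C^\nu$ is $\delta^\rho_\mu\alpha_\nu+\delta^\rho_\nu\alpha_\mu$. Its trace over $\rho,\nu$ is $(D+1)\alpha_\mu$.

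In both cases, Lemma 2 gives $\alpha=\partial\sigma$ with $\sigma$ natural. Subtracting $\pm s\int C\cdot\sigma$ removes $X_0$.

*Step 3: removing the rest.* Suppose $X$ begins with $X_k$, where $k\ge1$. Then $\partial X_k=0$, so $\alpha_k=\delta X_k/\delta C$ is a $\partial$-cycle in $\mathcal P$. By Lemma 2, $\alpha_k=\partial\sigma_k$ with $\sigma_k$ natural. Euler's identity gives
$$X_k=\frac1{k+1}\int C\cdot\alpha_k=\pm\frac1{k+1}\,\partial\int C\cdot\sigma_k .$$
Subtracting the corresponding $s$-exact term removes $X_k$. The successive primitives contain increasing numbers of ghosts, so their sum converges as a formal series. ∎

### 3.2 Closed c-number two-forms

**Proposition 4.** *Let both $\bar g$ and $\bar{\mathcal A}$ vary. Every $\delta$-closed, source-free c-number $\varpi\in{\rm Loc}^2$ is $\delta$ of a natural c-number one-form.*

*Proof.* Treat each power of $\Lambda$ separately. Let $\Omega^{p,q}$ be the natural c-number spacetime $p$-forms, twisted by the orientation bundle, of degree $q$ in $\beta$. They form a bicomplex with differentials $d$ and $\delta$. Write $\varpi=\int\omega^{D,2}$.

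*Step 1: descent.* For $q\ge1$, the differential $d$ is exact at $\Omega^{p,q}$ whenever $p<D$ [16]. To see this, polarize so that a closed form is linear in one copy of $\beta$. Its principal symbol $\sigma(\zeta)$ in that copy, of order $r$, satisfies $\zeta\wedge\sigma=0$. Therefore
$$(D-p+r)\,\sigma=\zeta\wedge\iota_{\partial/\partial\zeta}\sigma .$$
Subtracting a natural exact form lowers $r$, and for $r=0$ the form vanishes.

Since $\delta\varpi=0$, the form $\delta\omega^{D,2}$ is $d$-exact. We can thus complete $\omega^{D,2}$ to a $(d+\delta)$-cocycle $\omega^{D,2}+\omega^{D-1,3}+\cdots$. If this cocycle is exact, then $\omega^{D,2}=\delta\eta^{D,1}+d\eta^{D-1,2}$, which proves the claim. It remains to show that the total cohomology vanishes in degree $D+2$.

*Step 2: reduction to Lie algebra cohomology.* Regard the jets of $\beta$ as contact forms. The total complex is then the complex of invariant twisted forms, with polynomial coefficients, on the infinite jet bundle of backgrounds.

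Normal coordinates and radial gauge identify this bundle with $\mathcal F\times_H\mathcal N$, where $\mathcal F$ is the bundle of formal coordinate systems and trivializations. Invariant forms on $\mathcal F$ are the continuous cochains of
$$\mathfrak w=\{\text{formal vector fields}\}\ltimes\mathfrak g[[x]].$$
Our complex therefore consists of the $H$-basic elements of $C^*(\mathfrak w)\otimes\Omega^*_{\rm pol}(\mathcal N)\otimes\det$.

This identification respects polynomiality. Indeed, its tangent map at $n\in\mathcal N$ is $(\xi,\dot n)\mapsto(\xi(0),\dot n-\mathcal L_\xi n)$. This is the isomorphism at the flat background plus a term, linear in the coordinates of $n$, that strictly raises the weight under dilations. Its inverse is therefore polynomial too.

Contraction with the Euler field of $\mathcal N$ preserves basic forms and contracts $\mathcal N$ to its origin. So the total cohomology is $H^*(\mathfrak w,H;\det)$.

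*Step 3: the computation.* Use the Hochschild–Serre spectral sequence for $\mathfrak l=\mathfrak{gl}_D\oplus\mathfrak g\subset\mathfrak w$. The modules $\bigwedge^p(\mathfrak w/\mathfrak l)^*$ are sums of finite-dimensional simple $\mathfrak l$-modules, and only the trivial summands contribute. Hence
$$E_1^{p,q}=\Big(\bigwedge\nolimits^p(\mathfrak w/\mathfrak l)^*\Big)^{\mathfrak l}\otimes H^q\big(\mathfrak{gl}_D,O(1,D-1);\det\big).$$

For odd $D$ the second factor vanishes, because $-1$ acts trivially on $\mathfrak{gl}_D$ and has determinant $-1$.

For even $D$, complexification identifies the second factor with the reflection-odd part of $H^q(U(D)/SO(D))$. The classical computation [18] gives
$$H^*(U(D)/SO(D))=\bigwedge(y_1,y_5,\dots,y_{2D-3})\otimes{\rm span}\{1,e\}.$$
Here $y_i$ has degree $i$ and is reflection-even, while the Euler class $e$ has degree $D$ and is reflection-odd. For $q\le D+2$, only $e$ and $ey_1$ occur. We therefore need the first factor only for $p\le2$.

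- For $p=1$ it vanishes, since the dilation has no zero weight on $\mathfrak w/\mathfrak l$.
- For $p=2$, an invariant must pair translations with quadratic vector fields or with linear $\mathfrak g$-valued functions. The second option is excluded because $(\mathfrak g^*)^{\mathfrak g}=0$. The first gives the single invariant
$$c(\xi,\eta)=(\xi\cdot\partial\,{\rm div}\,\eta-\eta\cdot\partial\,{\rm div}\,\xi)(0).$$

Thus $ec$ spans $E_1$ in total degree $D+2$. The class $y_1$ is represented by $\xi\mapsto{\rm div}\,\xi(0)$, whose coboundary is $\pm c$. Also $d_1e=d_2e=0$, because the target spaces vanish. Hence $d_2(ey_1)=\pm ec$, and nothing survives in degree $D+2$. ∎

## 4. A joint Ward identity

In this section, $F$ is an even, compactly supported local functional with values in forms on an arbitrary family. Identities are formal power series in $F$. Put $J=T_1(j)$.

**Proposition 5.** *There are a natural c-number one-form $\theta$ and natural local operations $\mathsf A_n$, $n\ge1$, such that*
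$$\mathsf Q=\mathbf d+\tfrac i\hbar(J+\theta)\star{},\qquad K(F)=j+\theta+\delta F+\kappa F+\tfrac12(F,F)+\sum_{n\ge1}\tfrac1{n!}\mathsf A_n(F^{\otimes n})$$
*have the following properties.*

1. *The Ward identity holds:*
$$\mathsf Q\,\mathcal S(F)=\tfrac i\hbar T(K(F)\otimes e_F).\tag{4}$$
2. *Both $\theta$ and $\mathsf A_n$ are $O(\hbar)$. The operation $\mathsf A_n$ lowers Deg by at most $2n-1$. It vanishes if an argument is a c-number or a linear field.*
3. *Define $q_F$ by $K(F+\epsilon Z)=K(F)+(-1)^{|\epsilon|}\epsilon\,q_FZ$, where $\epsilon^2=0$ and $\epsilon Z$ is even. Then*
$$q_FK(F)=0.\tag{5}$$

*Proof.* We set $\theta=0$ until Step 4.

*Step 1: three operator identities.* Let $L=\langle u,\Phi\rangle$ and $v$ be background independent. From (R) and (W),
$$\delta^rL=-\partial_{\Delta^au}j,\qquad \delta^aL=-\partial_{\Delta^ru}j,\qquad \tfrac i\hbar[J,L]_\star=\partial_{\Delta^au}j-\partial_{\Delta^ru}j .$$
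We claim that
$$\delta^a=\delta^r+\tfrac i\hbar[J,\cdot]_\star,\tag{6}$$
$$[\partial_v,\mathsf Q]=(\partial_vS_0,\cdot)+\tfrac i\hbar\mathsf M_{\partial_vj},\tag{7}$$
$$[\mathsf Q,\mathsf M_L]=-i\hbar\,(L,\cdot).\tag{8}$$

For (6), the difference of the two sides is a continuous fibrewise derivation that vanishes on linear fields and antifields.

For (7), add the commutators $[\partial_v,\kappa]=(\partial_vS_0,\cdot)$, $[\partial_v,\delta^r]=-\partial_{\Delta^r(\delta P)v}$ and $\frac i\hbar[\partial_v,J\star{}]=\frac i\hbar(\partial_vj)\star{}$.

For (8), the multiplication terms add up to $\delta^rL+\frac i\hbar[J,L]_\star+\partial_{\Delta^ru}j=0$. Next, $[\delta^r,\partial_{\Delta^ru}]=0$ because $\delta\Delta^r=-\Delta^r(\delta P)\Delta^r$. The remaining term is $i\hbar[\kappa,\partial_{\Delta^ru}]=-i\hbar(L,\cdot)$.

*Step 2: construction of the $\mathsf A_n$.* Equation (4) holds at order zero in $F$. Suppose it holds below order $n$, with field-independent $\mathsf A_1,\dots,\mathsf A_{n-1}$. Let $N(F)$ be its left side minus its right side, with $K$ truncated accordingly. Terms in which $\delta$ acts on a test tensor of $F$ cancel. So the order-$n$ part $N_n$ is a multilinear map on each background. We check the hypotheses of (L).

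By (7) and (3), moving $\partial_v$ through $\mathsf Q$ produces the term
$$\tfrac i\hbar T\big(\{(\partial_vS_0,F)+\partial_vj\}\otimes e_F\big).$$
The same term arises on the right of (4) when $\partial_v$ acts on the $S_0$ and $j$ in $K$. Hence $N_n$ is field independent.

Next let $F$ be later than $F'$. The Leibniz rule gives
$$\mathsf Q\mathcal S(F+F')=\mathsf Q\mathcal S(F)\star\mathcal S(F')+\mathcal S(F)\star\mathsf Q\mathcal S(F')-\tfrac i\hbar\mathcal S(F)\star J\star\mathcal S(F').$$
Differentiating (2) at $Z=0$ in the direction $j$ gives the same decomposition for $\frac i\hbar T(j\otimes e_{F+F'})$. Moreover, $K-j$ is additive on disjoint supports and does not enlarge supports. Therefore
$$N(F+F')=N(F)\star\mathcal S(F')+\mathcal S(F)\star N(F').$$
By induction, the mixed terms of order $n$ vanish. Any $n$ points that do not all coincide split into a later and an earlier group. So $N_n$ is supported where its $n$ arguments coincide.

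It remains to consider the $\beta$-linear part when ${\rm supp}\,\beta$ is disjoint from ${\rm supp}\,F$. We may take $\delta F=0$. After shrinking supports, $\beta$ is either later or earlier than $F$.

- If $\beta$ is later, local covariance gives $\delta^r\mathcal S(F)=0$. Both sides of (4) equal $\frac i\hbar J\star\mathcal S(F)$.
- If $\beta$ is earlier, then $\delta^a\mathcal S(F)=0$. By (6), both sides equal $\frac i\hbar\mathcal S(F)\star J$.

Thus (L) applies and supplies the $\mathsf A_n$ for which (4) holds at order $n$. This proves (4). Linearizing it gives
$$\mathsf Q\,T(Z\otimes e_F)=T(q_FZ\otimes e_F)+\tfrac i\hbar T(K(F)\otimes Z\otimes e_F).\tag{9}$$
Note also that $Z\mapsto T(Z\otimes e_F)$ is injective, since its lowest-order part is $T_1$.

*Step 3: property 2.* The $\mathsf A_n$ vanish on c-numbers because these factor out of $T$. For a linear field, (3), (4) and (8) give
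$$\mathsf Q\,T(L\otimes e_F)=T((L,F)\otimes e_F)+\tfrac i\hbar T(K(F)\otimes L\otimes e_F).$$
Comparison with (9) shows that $q_FL=(F,L)$. So the $\mathsf A_n$ vanish on $L$.

By homogeneity of (4), $\mathsf A_n$ lowers $\#\Phi+\#\Phi^\ddagger+2\#\hbar$ by exactly $2(n-1)$, and it removes at most one antifield. This gives the bound on Deg.

By field independence, $\mathsf A_n$ is determined by its values on monomials at $\Phi=\Phi^\ddagger=0$. For a nonzero value, at most one monomial contains an antifield, and every antifield-free monomial contains at least two fields. There are thus at least $2n-1$ factors in total. Since $2n-1>2(n-1)$, the value carries a positive power of $\hbar$.

*Step 4: property 3.* From $\mathbf d^2=0$ we get $\mathsf Q^2=\frac i\hbar(\mathsf QJ)\star{}$. Apply (9) with $F=0$ and $Z=j$. We have $\delta j=\kappa j=0$, and $T(j\otimes j)=0$ because $j$ is odd. Hence $\mathsf QJ=T_1(\mathsf A_1(j))$.

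Every field derivative of $j$ is a linear field. By Step 3, $\varpi=\mathsf A_1(j)$ is therefore a natural c-number two-form, and it is $O(\hbar)$. It is closed because $\mathsf Q$ commutes with $\mathsf Q^2=\frac i\hbar\varpi$.

Proposition 4 gives a natural $\theta=O(\hbar)$ with $\delta\theta=-\varpi$. Including $\theta$ in $\mathsf Q$ and $K$ preserves (4) and (9), and makes $\mathsf Q^2=0$.

Now apply $\mathsf Q$ to (4) and use (9) with $Z=K(F)$. Since $K(F)$ is odd, the last term of (9) vanishes. We obtain $T(q_FK(F)\otimes e_F)=0$, which proves (5). ∎

## 5. Solving the extended master equation

**Proposition 6.** *There is a natural $V=\hat S-S_0+I+O(\hbar)$ of degree zero with $K(V)=0$. For this fixed $V$ and every classical observable $O_f$, there is a natural $F_f=O_f+O(\hbar)$ of degree zero, vanishing at $f=0$, with $K(V+F_f)=0$.*

*Proof.* Since $K$ is local, it acts on natural functionals: insert a cutoff, and evaluate on $\Phi,\Phi^\ddagger,\beta$ supported where the cutoff equals $1$. By Section 2.2, this determines an element of ${\rm Loc}^1$, and (5) becomes an identity in ${\rm Loc}^2$.

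The sums involved converge. For interactions of the stated form, the only terms with ${\rm Deg}\le2$ are c-numbers and the linear field $\int\mathcal E(\bar b)\phi$. These drop out of $\mathsf A_n$. On the remaining terms, $\mathsf A_n$ produces ${\rm Deg}\ge3n-(2n-1)=n+1$.

Call the total degree in $\hbar,z,f$ the *order*. Start with $V=\hat S-S_0+I$. Since $I$ is a gauge-invariant functional of $b$ alone, $\hat sI=(I,I)=0$. By (1), $K(V)=O(\hbar)$.

Suppose $K(V)$ is divisible by $\hbar$ and its lowest-order part $X$ has order $m$. The operator $q_V$ equals $\hat s$ plus terms of positive order, so (5) gives $\hat sX=0$. By Proposition 3, $X=\hat sW$, where $W$ is natural, of degree zero, of order $m$, and divisible by $\hbar$. Then
$$K(V-W)=K(V)-\hat sW+(\text{order}>m)$$
has order greater than $m$. Iterating gives $K(V)=0$.

For the second assertion, start with $V+O_f$. Since $\hat sO_f=(I,O_f)=(O_f,O_f)=0$, every term of $K(V+O_f)$ contains both $\hbar$ and $f$. Run the same induction. Every correction again contains both $\hbar$ and $f$, so $V$ is unchanged. ∎

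In form degree zero, $K(V)=0$ says that there is no gauge anomaly. In form degree one, it replaces the two conditions used in [1], perturbative agreement and $A_1^{\rm int}(\bar\delta\Psi)=0$. The gravitational candidates in [1] are tested only against the ordinary BRST differential. The actual obstruction is closed under $\hat s$, and is therefore removable.

## 6. Proof of Theorem 1

Fix an admissible family and take $V$ from Proposition 6. Drop its c-number terms, which changes $K(V)$ only by a c-number. Choose a density $\mathscr L$ whose part of ${\rm Deg}\le2$ is $\mathcal E(\bar b)\phi$. This part vanishes on $\mathcal U$.

Let $\chi\in C_c^\infty(\mathcal R)$ be a function of time that equals $1$ exactly on a closed slab with nonempty interior $\mathcal R'$. Put
$$\Xi=\int\chi\sum_{r\ge1}\mathscr L^{(r)},\qquad Y=U+\Xi .$$
Both $U$ and $Y$ have ${\rm Deg}\ge3$, so their S-matrices are well defined and invertible. Define $T_Y$ and $\mathcal S_Y$ as for $U$. Since
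$$\mathcal S_Y(F)=\mathcal S_U(\Xi)^{-1}\star\mathcal S_U(\Xi+F),$$
the coefficients of $\mathcal S_Y(F)$ lie in $\mathbf W^{\rm int}$ whenever ${\rm supp}\,F\subset\mathcal R$.

For $Z\in\{U,Y\}$, put $K_Z(F)=K(Z+F)-K(Z)$, which is supported in ${\rm supp}\,F$. Also put
$$R_Z(F;W)=T_Z(W\otimes e_F)-T_Z(W)\star\mathcal S_Z(F).$$
By (2), $R_Z(F;W)$ vanishes if $W$ is a c-number or is later than $F$. It equals $-[T_Z(W),\mathcal S_Z(F)]_\star$ if $W$ is earlier than $F$.

Apply $\mathbf d$ to $\mathcal S(Z)^{-1}\star\mathcal S(Z+F)$ and use (4). The terms multiplying by $J+\theta$ cancel, leaving
$$\mathbf d\,\mathcal S_Z(F)=\tfrac i\hbar T_Z(K_Z(F)\otimes e_F)+\tfrac i\hbar R_Z(F;K(Z)).\tag{10}$$

**Step 1: definition of $\mathbb D$.** Since $K(V)=0$, all field and antifield derivatives of $K(Y)$ vanish on $\mathcal R'$. By Euler's identity,
$$K(Y)=K_-+K_++\text{c-number},$$
where $K_-$ and $K_+$ are compactly supported local functionals in the past and future of $\mathcal R'$, respectively. Their parts of form degree zero are supported outside $\mathcal R$. Define
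$$k=T_Y(K_-),\qquad \mathbb D=\mathbf d+\tfrac i\hbar[k,\cdot]_\star .$$
This is an odd derivation of all $\mathbf W$-valued forms. It equals $\delta$ on c-numbers and preserves the on-shell ideal. On shell $\kappa$ vanishes, so $\mathbb D_0=\frac i\hbar[k^{(0)},\cdot]_\star$ there.

For ${\rm supp}\,F\subset\mathcal R'$, equation (10) becomes
$$\mathbb D\,\mathcal S_Y(F)=\tfrac i\hbar T_Y(K_Y(F)\otimes e_F).\tag{11}$$

**Step 2: $\mathbb D^2=0$.** For such $F$, disjointness of supports gives $q_{Y+F}K(Y)=q_YK(Y)=0$. Subtracting this from (5) at $Y+F$ yields
$$q_{Y+F}K_Y(F)=0.\tag{12}$$
At first order in $F$, equations (11) and (12) show that $\mathbb D^2T_Y(F)=0$.

On the other hand,
$$\mathbb D^2=\tfrac i\hbar[\Omega,\cdot]_\star,\qquad \Omega=\mathbf dk+\tfrac i\hbar\,k\star k .$$
So $\Omega$ commutes with $T_Y(L)=L+(\text{higher Deg})$ for every linear field $L$ supported in $\mathcal R'$.

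Suppose the components of $\Omega$ of Deg less than $m$ are central. Then its component $\Omega_m$ commutes with all these $L$. Since $\mathcal R'$ contains a compact Cauchy surface, every smooth solution of $P\Phi=0$ has the form $(\Delta^r-\Delta^a)u$ with $u$ supported in $\mathcal R'$. By (W), $\Omega_m$ commutes with every linear field, and hence is central by density. By induction $\Omega$ is central, so $\mathbb D^2=0$.

**Step 3: $\mathbb D$ preserves $\mathbf W^{\rm int}$.** Let $F$ be supported anywhere in $\mathcal R$. Choose a closed slab in $\mathcal R$ containing ${\rm supp}\,F$ and ${\rm supp}\,\chi$. With a partition of unity, write
$$K_\pm=K_\pm^{\rm out}+K_\pm^{\rm in},$$
where $K_\pm^{\rm in}$ is supported in $\mathcal R$, and $K_\pm^{\rm out}$ lies to the future or past of the chosen slab.

Since $K(Y)-K(U)$ is supported in ${\rm supp}\,\chi$, we have $K(U)=K_-^{\rm out}+K_+^{\rm out}+K^{\rm in}$ up to a c-number, with $K^{\rm in}$ supported in $\mathcal R$. Also $T_Y(K_-^{\rm out})=T_U(K_-^{\rm out})$ by (2). Thus (10) gives
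$$\mathbb D\,\mathcal S_U(F)=\tfrac i\hbar\Big\{T_U(K_U(F)\otimes e_F)+R_U(F;K^{\rm in})+[T_Y(K_-^{\rm in}),\mathcal S_U(F)]_\star\Big\}.$$
All coefficients on the right lie in $\mathbf W^{\rm int}$. In form degree zero the last two terms vanish. This proves (a), with $\mathsf m(F)=K_U(F)^{(0)}$.

**Step 4: the flat connection.** The first three components of $\mathbb D^2=0$ are
$$\mathbb D_0^2=0,\qquad \mathbb D_0\mathbb D_1+\mathbb D_1\mathbb D_0=0,\qquad \mathbb D_1^2=-\mathbb D_0\mathbb D_2-\mathbb D_2\mathbb D_0 .$$
Hence $\mathbb D_1$ induces a flat connection $\mathfrak D$, acting by derivations, on the $\mathbb D_0$-cohomology. The same holds modulo the on-shell ideal.

The operator $\mathbb D_0$ does not depend on $\chi$, and we claim that $\mathfrak D$ does not either. Since $K_-^{(0)}$ is earlier than $\Xi$, we have $k^{(1)}=T_U(K_-^{(1)})$. Moreover,
$$K(Y)^{(1)}=K(U)^{(1)}+q_U^{(0)}\Xi^{(1)} .$$
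Any two cutoffs can be compared with a third that equals $1$ on a larger slab. So it suffices to treat two cutoffs that equal $1$ on a common slab. Their difference is $\xi_-+\xi_+$, with $\xi_-$ in its past and $\xi_+$ in its future. Up to a c-number, $k^{(1)}$ changes by
$$T_U\Big(q_U^{(0)}\int\xi_-\mathscr L^{(1)}\Big)=\mathbb D_0\,T_U\Big(\int\xi_-\mathscr L^{(1)}\Big).$$
The commutator with an exact element acts as zero on cohomology, which proves the claim.

Now let $F$ have form degree zero and satisfy $\mathsf m(F)=0$. Choose $\mathcal R'\supset{\rm supp}\,F$. The one-form part of (11) is
$$\mathbb D_1\mathcal S_U(F)+\mathbb D_0\big(\mathcal S_Y(F)^{(1)}\big)=\tfrac i\hbar T_U\big(K_Y(F)^{(1)}\otimes e_F\big),$$
and
$$K_Y(F)^{(1)}=\delta F+(\hat S^{(1)},F)+O(\hbar)=\hat{\mathcal D}F+O(\hbar).$$
This is the formula in (b).

To check localization, let $W$ be the contraction of $K_Y(F)^{(1)}$ with a vector field on parameter space. It is supported in ${\rm supp}\,F$, and the one-form part of (12) gives $q^{(0)}_{U+F}W=0$. Thus $\mathsf m(F+\epsilon W)=0$ when $\epsilon^2=0$. The covariant derivative of $[\mathcal S_U(F)]$ is the $\epsilon$-coefficient of $[\mathcal S_U(F+\epsilon W)]$, which is a generator localized in the same region. This proves (b).

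**Step 5: flat observables.** Take $F_f$ from Proposition 6 and put $O'_f=F_f^{(0)}$. Choose $\mathcal R'$ to contain the support of the source variables.

Every term of $K_Y(F_f)$ contains a source variable, so both cutoffs equal $1$ near its support. By locality it equals the integral of $K(V+F_f)-K(V)$, which is zero. Equation (11) then gives $\mathbb D\,\mathcal S_Y(F_f)=0$. Its parts of form degree zero and one read
$$\mathbb D_0\mathcal S_U(O'_f)=0,\qquad \mathbb D_1\mathcal S_U(O'_f)=-\mathbb D_0\big(\mathcal S_Y(F_f)^{(1)}\big).$$
This proves (c). ∎

In YM, the term of $O'_f$ linear in $f$ is $\int f\cdot\mathcal O'$, where $\mathcal O'=\mathcal O+O(\hbar)$ is a natural field. Write $q=q_V^{(0)}$ and $\mathcal D^\hbar=q_V^{(1)}$ for the quantum BRST operator and the quantum connection on fields. The $f$-linear part of $K(V+F_f)=0$ gives
$$q\,\mathcal O'=0,\qquad \mathcal D^\hbar\mathcal O'\in{\rm Im}\,q .$$
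These are the two conditions asked for in problem 3, for the quantization constructed here.

**Scope.** As in [1], all statements concern formal power series, and Hilbert space positivity is not addressed. Matter fields, abelian factors and parity-odd terms are not treated. Semisimplicity enters Propositions 3 and 4, and Proposition 4 relies on parity.

## References

1. M. Taslimi Tehrani, J. Zahn, *Background independence in gauge theories*, arXiv (2018); Ann. Henri Poincaré 21 (2020).
2. J. Zahn, Rev. Math. Phys. 27 (2015) 1550017.
3. J. Zahn, *Background independence and the Adler–Bardeen theorem*, arXiv (2022).
4. M. B. Fröb, Commun. Math. Phys. 372 (2019) 281.
5. A. Barvinsky, D. Blas, M. Herrero-Valea, S. Sibiryakov, C. Steinwachs, JHEP 07 (2018) 035.
6. D. Anselmi, Phys. Rev. D 93 (2016) 065034.
7. S. Hollands, R. M. Wald, Commun. Math. Phys. 223 (2001) 289; 231 (2002) 309.
8. S. Hollands, R. M. Wald, Rev. Math. Phys. 17 (2005) 227.
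9. S. Hollands, Rev. Math. Phys. 20 (2008) 1033.
10. J. Zahn, Rev. Math. Phys. 26 (2014) 1330012.
11. F. Brennecke, M. Dütsch, Rev. Math. Phys. 20 (2008) 119.
12. R. Brunetti, K. Fredenhagen, K. Rejzner, Commun. Math. Phys. 345 (2016) 741.
13. H. Kluberg-Stern, J.-B. Zuber, Phys. Rev. D 12 (1975) 482.
14. W. Bardeen, B. Zumino, Nucl. Phys. B 244 (1984) 421.
15. M. Henneaux, Commun. Math. Phys. 140 (1991) 1.
16. R. M. Wald, J. Math. Phys. 31 (1990) 2378.
17. D. B. Fuks, *Cohomology of Infinite-Dimensional Lie Algebras* (1986); I. M. Anderson, *The Variational Bicomplex* (1989).
18. A. Borel, Ann. of Math. 57 (1953) 115; M. Mimura, H. Toda, *Topology of Lie Groups* (1991), Ch. III.
19. F. Bonechi, A. Cattaneo, P. Mnev, JHEP 01 (2012) 099.
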